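# Positive unit spheres of C\*-algebras: a short proof through pure states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung, Ng and Wong proved that the relation ‖a − b‖ = 1 on the positive unit sphere determines the Jordan structure of a unital C\*-algebra with no two-dimensional irreducible representation. They also proved that surjective isometries between positive unit spheres of unital C\*-algebras extend to Jordan \*-isomorphisms when the domain has real rank zero. We give short proofs of both theorems. The proofs need neither a unit nor real rank zero, so they solve the positive-sphere extension problem for all C\*-algebras.

## 1. Results

Let $A$ and $B$ be nonzero C\*-algebras, not necessarily unital, and put
$$S_A=\{a\in A: a\ge 0,\ \|a\|=1\}.$$
All distances in $S_A$ are at most 1. Call a bijection $\Lambda:S_A\to S_B$ *diametral* if
$$\|\Lambda(a)-\Lambda(b)\|=1\iff \|a-b\|=1 .$$
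The peak and zero projections of $a\in S_A$ are the weak\* limits $\mathbf p(a)=\lim a^n$ and $\mathbf z(a)=\lim(1-a)^n$ in $A^{**}$. Jordan \*-isomorphisms are complex linear.

**Theorem A.** Suppose that $A$ has no two-dimensional irreducible representation, and let $\Lambda:S_A\to S_B$ be a diametral bijection. Then there is a Jordan \*-isomorphism $\Psi:A\to B$ with
$$\Psi^{**}(\mathbf p(a))=\mathbf p(\Lambda(a)),\qquad \Psi^{**}(\mathbf z(a))=\mathbf z(\Lambda(a))\qquad(a\in S_A).$$
Moreover, $\Psi$ and $\Lambda$ agree on the nonzero projections of $A$.

**Theorem B.** For arbitrary $A$ and $B$, every surjective isometry $\Lambda:S_A\to S_B$ extends to a Jordan \*-isomorphism from $A$ onto $B$.

**Previous results.** The question answered by Theorem B is the positive-sphere variant of Tingley's problem; see [11] and [8, Problem 4]. Affirmative answers were obtained for matrix algebras by Nagy [10], and for $B(H)$ and the compact operators on separable $H$ by Peralta [12]. The commutative case is in [6, 4], and the AW\* case is in [7].

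The most general previous results I know are the two main theorems of Leung, Ng and Wong [8, Theorems 1 and 3]. These are Theorem A for unital algebras, and Theorem B for unital algebras with $A$ of real rank zero. Peralta and Saavedra [13] have since given a short proof of one ingredient, the metric characterization of projections. I know of no other proof of either theorem.

**What is new.** The proofs are new, as is the removal of the unit from both theorems and of real rank zero from Theorem B.

The proof in [8] first identifies the projections, the unit and the invertible elements, using a theorem of Akemann on maximal abelian subalgebras. It then constructs an isomorphism of closed projections in ten steps. Following Ding and Ng [2], it applies Dye's theorem and Akemann's noncommutative Gelfand theorem. For isometries it also uses Mankiewicz's theorem, patching over hereditary subalgebras, and a separate argument for two-dimensional representations.

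Here one compactness argument identifies the pure states directly (§3). Theorem A then follows by adding up spectral cut-offs (§4). Theorem B follows, independently of Theorem A, from one distance estimate (§5). We use no result of [8] and no theory of closed projections. The only tools beyond textbook C\*-algebra theory are the Hilbert space theorems of Wigner and Uhlhorn.

**Borrowed ideas.** Inclusions between the sets $N(a)$ defined below are studied in [8, Proposition 3.4]. Maximal faces and Kadison transitivity are familiar tools for Tingley's problem; see Mori and Ozawa [9]. For the recovery of a C\*-algebra from its pure states, see Shultz [14] and [2].

## 2. Classical tools

Choose one irreducible representation of $A$ from each unitary equivalence class, acting on Hilbert spaces $H_i$. Their direct sum is faithful, so we regard $A$ as a subalgebra of the algebra of bounded families
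$$M_A=\prod_i B(H_i).$$
We write $x_i$ for the components of $x\in M_A$. The identity operator $1$ need not belong to $A$.

Pure states correspond bijectively to the rays (one-dimensional subspaces) of the spaces $H_i$. The correspondence is $\omega(x)=\langle x\xi,\xi\rangle$, where $\xi$ is a unit vector in the ray [3, §2.5]. We use the same formula for $x\in M_A$. Let $p_\omega\in M_A$ be the projection onto the ray, and write $\omega\perp\rho$ if $p_\omega p_\rho=0$. For a positive contraction $x\in M_A$,
$$\omega(x)=1\iff x\xi=\xi,\qquad \omega(x)=0\iff x\xi=0 .$$
The letters $\omega,\rho,\tau$ always denote pure states.

**(KM) Krein–Milman.** The set $Q$ of positive functionals on $A$ of norm at most 1 is weak\* compact and convex. Its extreme points are $0$ and the pure states [3, 2.5.5]. Any family of conditions $\varphi(a)=0$ or $\varphi(a)=1$, with $a\in S_A$, defines a closed face of $Q$. This face is the closed convex hull of the extreme points of $Q$ that it contains. In particular, if it contains a nonzero functional, it contains a pure state.

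**(K) Kadison transitivity** [3, 2.8.3]. If $e\in M_A$ is a finite-rank projection and $t\in M_A$ is self-adjoint, then $ce=te$ for some self-adjoint $c\in A$. If $t$ is a positive contraction commuting with $e$, we may take $0\le c\le 1$. Indeed, $c$ then commutes with $e$, so it can be replaced by $\min(1,\max(0,c))$.

**(W) Wigner and Uhlhorn.** A bijection between the rays of complex Hilbert spaces $H$ and $K$ is induced by a unitary or antiunitary operator in either of the following cases:

- it preserves the angle $\arccos|\langle\xi,\eta\rangle|$, where $\xi,\eta$ are unit vectors in the rays (Wigner; see [1]);
- it preserves orthogonality in both directions and $\dim H\ne2$ (Uhlhorn [15]; dimension one is trivial).

## 3. Distance one determines the pure states

Put
$$F_\omega=\{a\in S_A:\omega(a)=1\},\qquad Z_\omega=\{a\in S_A:\omega(a)=0\},$$
$$N(b)=\{c\in S_A:\|b-c\|=1\}.$$
The sets $F_\omega$ and $F_\rho\cap Z_\omega$ are convex.

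**Lemma 1.**

1. $F_\omega$ is nonempty. If $\tau\neq\omega$, then $0<\tau(c)<1$ for some $c\in F_\omega$.
2. $F_\rho\cap Z_\omega$ is nonempty if and only if $\rho\perp\omega$. In that case, if $\tau\notin\{\rho,\omega\}$, then $0<\tau(c)<1$ for some $c\in F_\rho\cap Z_\omega$.

*Proof.* Note that $\tau(p_\omega)<1$ unless $\tau=\omega$. For part 1, apply (K) to $t=\frac12(1+p_\omega)$ and $e=p_\omega\vee p_\tau$. If $\rho\perp\omega$, apply it to $t=\frac12(1+p_\rho-p_\omega)$ and $e=p_\rho\vee p_\omega\vee p_\tau$. Conversely, the fixed vectors of a self-adjoint operator are orthogonal to its kernel. ∎

**Lemma 2.** For $b\in S_A$,
$$b\in Z_\omega\iff F_\omega\subseteq N(b),\qquad\quad b\in F_\omega\iff Z_\omega\subseteq N(b).$$

*Proof.* Both forward implications follow by evaluating at $\omega$.

For the converses, consider any nonempty convex set $G\subseteq N(b)$. The compact sets
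$$\{\varphi\in Q:|\varphi(b-c)|=1\},\qquad c\in G,$$
have the finite intersection property. Indeed, if $c$ is the average of $c_1,\dots,c_n\in G$, then some state has $\varphi(b-c)=\pm1$. Since each $\varphi(b-c_j)$ lies in $[-1,1]$, each equals $\varphi(b-c)$.

So one $\varphi$ lies in all these sets. Its values on $S_A$ lie in $[0,1]$, so $\varphi(b)\in\{0,1\}$ and $\varphi=1-\varphi(b)$ on $G$. By (KM) there is a pure state $\tau$ with
$$\tau(b)\in\{0,1\},\qquad \tau(c)=1-\tau(b)\quad\text{for all }c\in G. \tag{1}$$

If $F_\omega\subseteq N(b)$, take $G=F_\omega$. Lemma 1 forces $\tau=\omega$ in (1), so $\omega(b)=0$.

Now suppose that $Z_\omega\subseteq N(b)$ but $\omega(b)<1$. There is $\rho\perp\omega$ with $\rho(b)>0$, since otherwise $b(1-p_\omega)=0$ and $\|b\|=\omega(b)<1$. Take $G=F_\rho\cap Z_\omega$. Lemma 1 forces $\tau=\omega$ or $\tau=\rho$ in (1). This gives $\omega(b)=1$ or $\rho(b)=0$, a contradiction. ∎

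**Proposition 3.** Every diametral bijection $\Lambda:S_A\to S_B$ induces a bijection $\omega\mapsto\omega'$ from the pure states of $A$ to those of $B$ such that
$$\Lambda(F_\omega)=F_{\omega'},\qquad \Lambda(Z_\omega)=Z_{\omega'},\qquad \omega\perp\rho\iff\omega'\perp\rho' .$$

*Proof.* We claim that $a_1,\dots,a_n\in S_A$ lie in a common $F_\omega$ if and only if
$$N(c)\subseteq N(a_1)\cap\dots\cap N(a_n)\quad\text{for some }c\in S_A. \tag{2}$$
If they lie in $F_\omega$, their average $c$ belongs to $S_A$ and satisfies (2), because $\|c-d\|\le\frac1n\sum_j\|a_j-d\|$. Conversely, given (2), choose $\omega$ with $c\in F_\omega$. Then $Z_\omega\subseteq N(c)\subseteq N(a_j)$, so $a_j\in F_\omega$ by Lemma 2.

By compactness of $Q$ and (KM), a subset of $S_A$ is therefore contained in some $F_\omega$ exactly when all its finite subsets satisfy (2). This property is preserved by $\Lambda$ and $\Lambda^{-1}$. By Lemma 1, $F_\omega\subseteq F_\tau$ only if $\omega=\tau$. So the $F_\omega$ are distinct, and they are precisely the maximal sets with this property.

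Hence $\Lambda(F_\omega)=F_{\omega'}$ defines a bijection of pure states. Lemma 2 gives $\Lambda(Z_\omega)=Z_{\omega'}$, and part 2 of Lemma 1 gives the assertion about orthogonality. ∎

Two pure states belong to the same $H_i$ exactly when some pure state is orthogonal to neither. We may therefore write $M_B=\prod_iB(K_i)$ with the same index set, so that $\omega\mapsto\omega'$ maps the rays of $H_i$ onto those of $K_i$.

In both theorems, (W) will show that these maps are induced by unitaries or antiunitaries $U_i:H_i\to K_i$. Given such operators, define
$$\Theta(x)_i=\begin{cases}U_ix_iU_i^{-1}&\text{if $U_i$ is unitary},\\ U_ix_i^*U_i^{-1}&\text{if $U_i$ is antiunitary}.\end{cases}$$
Then $\Theta:M_A\to M_B$ is an isometric Jordan \*-isomorphism and an order isomorphism, and $\omega'\circ\Theta=\omega$. Put
$$L=\Theta^{-1}\circ\Lambda:S_A\to M_A .$$
Proposition 3 says that
$$L(a)\text{ is a positive contraction with the same kernel and fixed space as }a. \tag{3}$$
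The construction is symmetric: for $\Lambda^{-1}$, the operators $U_i^{-1}$ give $\Theta^{-1}$.

## 4. Proof of Theorem A

No $H_i$ has dimension two, so Proposition 3 and Uhlhorn's theorem provide the $U_i$, and hence $\Theta$ and $L$. We show that $\Theta(A)=B$.

Fix $a\in S_A$ and $n\ge1$. For $0\le k\le n$, let $e_k\in M_A$ be the spectral projection of $a$ for $[k/n,1]$. For $1\le k\le n$, put
$$f_k(t)=\min(1,\max(0,nt-k+1)).$$
Since $f_k(0)=0$ and $f_k(1)=1$, we have $f_k(a)\in S_A$. Also
$$a=\frac1n\sum_{k=1}^nf_k(a),\qquad e_k\le f_k(a)\le e_{k-1}.$$
By (3), $e_k\le L(f_k(a))\le e_{k-1}$ as well. Thus both $a$ and $\frac1n\sum_k L(f_k(a))$ lie between $s$ and $s+\frac1n$, where $s=\frac1n\sum_{k=1}^ne_k$. Applying $\Theta$ gives
$$\Big\|\Theta(a)-\frac1n\sum_{k=1}^n\Lambda(f_k(a))\Big\|\le\frac1n . \tag{4}$$
Hence $\Theta(a)\in B$. As $S_A$ spans $A$, we get $\Theta(A)\subseteq B$, and symmetry gives equality. So $\Psi=\Theta|_A$ is a Jordan \*-isomorphism onto $B$.

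If $a$ is a projection, then $f_k(a)=a$ for all $k$, and (4) gives $\Psi(a)=\Lambda(a)$.

For any $a\in S_A$, the elements $\Psi(a)$ and $\Lambda(a)$ take the value 1 at the same pure states, and likewise the value 0. By (KM) this holds for all states. So they have the same fixed space and the same kernel in the universal representation of $B$. That is,
$$\mathbf p(\Psi(a))=\mathbf p(\Lambda(a)),\qquad \mathbf z(\Psi(a))=\mathbf z(\Lambda(a)).$$
Finally, $\Psi^{**}$ is a weak\* continuous Jordan isomorphism, so it preserves the unit and powers. It therefore sends $\mathbf p(a)$ to $\mathbf p(\Psi(a))$ and $\mathbf z(a)$ to $\mathbf z(\Psi(a))$. ∎

## 5. Proof of Theorem B

**Lemma 4.** Let $a\in S_A$, put $x=1-a$, and let $\xi$ be a unit vector in the ray of $\omega$. Then
$$\|x\xi\|\le\operatorname{dist}(a,F_\omega)\le\|x\xi\|+\langle x\xi,\xi\rangle .$$

*Proof.* If $c\in F_\omega$, then $(c-a)\xi=x\xi$. This gives the lower bound.

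For the upper bound, work in the universal representation. Let $p$ be the projection onto the vectors fixed by all of $F_\omega$, and let $q=1-p$. A unit vector $v$ in the range of $p$ defines a state equal to 1 on $F_\omega$. By Lemma 1 and (KM), that state is $\omega$. Thus $\langle xv,v\rangle=\langle x\xi,\xi\rangle$ and $\|xv\|=\|x\xi\|$. Since $\|pxq+qxp\|=\|qxp\|\le\|xp\|$, it follows that
$$\|x-qxq\|\le\|pxp\|+\|pxq+qxp\|\le\langle x\xi,\xi\rangle+\|x\xi\| .$$

Next, $p$ is a strong limit of a net $(e_\alpha)$ in $F_\omega$. Indeed, for a finite set $E\subseteq F_\omega$, the powers of the average of $E$ lie in $F_\omega$. They converge strongly to the projection onto the vectors fixed by $E$, and these projections decrease to $p$ as $E$ grows.

The elements $c_\alpha=1-(1-e_\alpha)(1-a)(1-e_\alpha)$ lie in $A$. They are positive contractions fixing $\xi$, so they belong to $F_\omega$. The bounded net $c_\alpha-a$ converges to $x-qxq$ strongly, and hence weak\* in $A^{**}$.

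Let $d=\operatorname{dist}(a,F_\omega)$. As $F_\omega$ is convex, Hahn–Banach gives $\psi\in A^*$ with $\|\psi\|\le1$ and $\operatorname{Re}\psi(c-a)\ge d$ for all $c\in F_\omega$. Taking $c=c_\alpha$ and passing to the limit gives $d\le\|x-qxq\|$. ∎

Now let $\Lambda:S_A\to S_B$ be a surjective isometry. By Proposition 3, $\operatorname{dist}(\Lambda(a),F_{\omega'})=\operatorname{dist}(a,F_\omega)$. So, for unit vectors $\xi$ and $\xi'$ in corresponding rays, Lemma 4 gives
$$\|(1-\Lambda(a))\xi'\|\le\|(1-a)\xi\|+\langle(1-a)\xi,\xi\rangle . \tag{5}$$
Near a fixed vector of $a$, the last term is of second order. Steps 1 and 2 each remove it by a limit.

**Step 1: angles are preserved.** Let $\xi,\eta\in H_i$ be unit vectors whose rays make the angle $\theta$. Let $\xi',\eta'\in K_i$ be unit vectors in the corresponding rays, which make the angle $\theta'$.

By (K), some $b\in S_B$ acts on $\operatorname{span}\{\xi',\eta'\}$ as the projection onto $\mathbb C\eta'$. Then $\|(1-b)\xi'\|=\sin\theta'$. The element $a=\Lambda^{-1}(b)$ fixes $\eta$, so $1-a$ is a positive contraction vanishing on $\eta$. Hence (5) gives
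$$\sin\theta'\le\sin\theta+\sin^2\theta\le\theta+\theta^2 .$$
After a change of phase, write $\eta=\cos\theta\,\xi+\sin\theta\,\zeta$ with $\zeta\perp\xi$. Apply the last inequality to consecutive pairs of the vectors
$$\cos(k\theta/n)\,\xi+\sin(k\theta/n)\,\zeta,\qquad 0\le k\le n .$$
For large $n$, the triangle inequality for angles gives
$$\theta'\le n\arcsin\big(\theta/n+\theta^2/n^2\big).$$
Letting $n\to\infty$ yields $\theta'\le\theta$, and symmetry gives equality.

Wigner's theorem now provides the $U_i$, and hence $\Theta$ and $L$. The map $L$ is an isometry. We shall prove that $L(a)\ge a$ for all $a\in S_A$.

**Step 2: if $\|a_i\|=1$, then $L(a)_i\ge a_i$.** Put $x=1-a_i$ and $y=1-L(a)_i$. Rescaling (5) gives
$$\|y\xi\|\le\|x\xi\|+\frac{\langle x\xi,\xi\rangle}{\|\xi\|}\qquad(0\ne\xi\in H_i). \tag{6}$$
Since $0$ is in the spectrum of $x$, there are $\zeta_n\in H_i$ with $\|\zeta_n\|=n$ and $x\zeta_n\to0$. By (6), $\|y\zeta_n\|\le2\|x\zeta_n\|\to0$.

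Fix $\eta\in H_i$ and put $\xi=\eta+\zeta_n$ in (6). The fraction tends to 0, because its denominator is at least $n-\|\eta\|$ and its numerator is at most
$$\langle x\eta,\eta\rangle+(2\|\eta\|+n)\|x\zeta_n\|=o(n).$$
In the limit, $\|y\eta\|\le\|x\eta\|$. Thus $y^2\le x^2$, and so $y\le x$ by operator monotonicity of the square root.

**Step 3: $L(a)_i\ge a_i$ for every $a\in S_A$ and every $i$.** We may assume $a_i\ne0$. Put $\delta=1-\|a_i\|$. If $c\in S_A$ satisfies $\|c-a\|\le\delta$ and $\|c_i\|=1$, then the isometry of $L$ and Step 2 give
$$L(a)_i\ge L(c)_i-\delta\ge c_i-\delta . \tag{7}$$
If $A$ is unital, take $c=\min(a+\delta,1)$. Then $c_i=a_i+\delta$, and (7) is the claim.

If $A$ is not unital, take $c=g_m(a)$, where
$$g_m(t)=\min(mt,\ t+\delta,\ 1),\qquad m\ge1/\|a_i\| .$$
This choice is allowed, since $g_m(0)=0$, $g_m(\|a_i\|)=1$, and $t\le g_m(t)\le t+\delta$ on $[0,1]$. Let $r$ be the projection onto $(\ker a_i)^\perp$. As $m\to\infty$, $g_m(a_i)\to a_i+\delta r$ strongly, so (7) gives
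$$L(a)_i\ge a_i-\delta(1-r).$$
By (3), $L(a)_i=rL(a)_ir$. Compressing the last inequality by $r$ proves the claim.

**Conclusion.** Step 3 says that $\Lambda(a)\ge\Theta(a)$ for all $a\in S_A$. By symmetry, $\Lambda^{-1}(b)\ge\Theta^{-1}(b)$ for all $b\in S_B$. Taking $b=\Lambda(a)$ gives $\Theta(a)\ge\Lambda(a)$. Hence $\Lambda=\Theta$ on $S_A$. Since $S_A$ spans $A$ and $S_B$ spans $B$, the restriction $\Theta|_A$ is a Jordan \*-isomorphism onto $B$ extending $\Lambda$. ∎

**Remark.** The supplement in [8, Theorem 5.7(b)] follows as it does there, now for every prime $A$. A Jordan isomorphism onto a prime complex algebra is multiplicative or anti-multiplicative (Herstein [5]). Applying this to the inverse of the extension shows that the extension is a \*-isomorphism or a \*-anti-isomorphism.
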